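# Karp complexity: the independence property at ℵ₁, and all unstable theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laskowski and Shelah proved that no pseudo-elementary class with the independence property is controlled. Their proof uses $L_{\infty,\lambda}$ for $\lambda=|T'|^{+++}$, where $T'$ defines the class. We show that $\lambda=\aleph_1$ always suffices, which is optimal. We also prove that no unstable elementary class is controlled, answering a question of Laskowski and Shelah. Both results are theorems of ZFC.

## 1. Introduction

Let $\mathbf K$ be a class of $L$-structures and $\lambda$ an infinite cardinal. Write $KC_\lambda(\mathbf K)=\infty$ if $L_{\infty,\lambda}$-equivalence has a proper class of equivalence classes on $\mathbf K$. Equivalently, the $\lambda$-Karp complexities of the members of $\mathbf K$ are unbounded [LS01, Proposition 2.4]. This property passes from $\lambda$ to all larger cardinals. The class is *controlled* if it holds for no $\lambda$.

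A *pseudo-elementary class* is the class of $L$-reducts of the models of a theory $T'$ in a language $L'\supseteq L$. It has the *independence property* if some $L$-formula has the independence property with respect to $T'$. For a theory $T$, we write $|T|$ for the number of formulas in its language.

### Previous results

To my knowledge, the best previous results are the following, all due to Laskowski and Shelah.

* No pseudo-elementary class with the independence property is controlled [LS03, Theorem 1.2]. The proof uses a strong colouring of pairs from $|T'|^{++}$. It gives $KC_\lambda=\infty$ for $\lambda\ge |T'|^{+++}$, so for $\lambda\geq\aleph_3$ when $T'$ is countable.
* The unstable pseudo-elementary class of doubly transitive linear orders is controlled. The elementary class of dense linear orders is not [LS01].

In [LS01] they write: "A fundamental question that remains open is whether there is an unstable *elementary* class that is controlled." After [LS03], the remaining case was that of unstable NIP theories.

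### New results

**Theorem A.** *Let $\mathbf K$ be a pseudo-elementary class with the independence property, defined by a theory $T'$ of any cardinality. Then $KC_{\aleph_1}(\mathbf K)=\infty$. Moreover, if $\mu=\mu^{\aleph_0}\ge|T'|$, then $\mathbf K$ has at least $\mu^+$ pairwise $L_{\infty,\aleph_1}$-inequivalent members of cardinality $\mu$.*

**Theorem B.** *Let $T$ be a complete unstable NIP theory and let $\kappa>|T|$ be regular. Then $T$ has a proper class of pairwise $L_{\infty,\kappa^+}$-inequivalent $\kappa$-saturated models.*

Together they answer the question.

**Corollary C.** *No unstable elementary class is controlled. If $T$ has an unstable completion, then $KC_\lambda(\mathrm{Mod}(T))=\infty$ for all $\lambda\ge|T|^{++}$.*

The logic in each theorem is optimal. All models of the theory of the random graph are $L_{\infty,\aleph_0}$-equivalent, and all $\kappa$-saturated models of a complete theory are $L_{\infty,\kappa}$-equivalent. The doubly transitive orders show that Corollary C does not extend to pseudo-elementary classes.

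The proof of Theorem A keeps two ideas of [LS03]: coding a well-founded tree in an ordered graph, and following essential variables of Boolean functions up the tree. It replaces the strong colouring by a diagonalization over continuous functions, in the spirit of Shelah's black boxes.

The proof of Theorem B uses Shelah's method of building models with prescribed unfilled cuts, a variant of his notion of perpendicularity [Sh715, §§4–5], and Simon's finite-co-finite theorem [Si13].

Both proofs end with the following observation.

**Lemma 1.** *Let $\Theta_\beta(\bar u)$, for ordinals $\beta$, be $L_{\infty,\lambda}$-formulas in a fixed tuple of fewer than $\lambda$ variables, such that $\Theta_\beta$ implies $\Theta_\alpha$ for $\alpha<\beta$. Suppose that for every $\alpha$, some member of $\mathbf K$ contains a tuple that satisfies $\Theta_\alpha$ but not every $\Theta_\beta$. Then $KC_\lambda(\mathbf K)=\infty$.*

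*Proof.* Let $\Sigma_\beta$ be the sentence $\exists\bar u\,(\neg\Theta_\beta\wedge\bigwedge_{\alpha<\beta}\Theta_\alpha)$. A tuple witnesses at most one $\Sigma_\beta$, so each structure satisfies only a set of these sentences. By hypothesis, a proper class of them have models in $\mathbf K$. ∎

## 2. Proof of Theorem A

We may assume that $T'$ is Skolemized. An *ordered graph* is a linearly ordered set with a symmetric irreflexive relation $R$. We use the following consequence of the Nešetřil–Rödl theorem.

**Fact 2** ([LS03, Lemma 2.2 and Theorem 2.4]). *There is an $L$-formula $\varphi(x,y)$, with $x,y$ finite tuples, such that for every ordered graph $\Gamma$ there is a model of $T'$ generated by tuples $(a_v)_{v\in\Gamma}$ in which:*

1. *$\varphi(a_v,a_w)$ holds if and only if $R(v,w)$;*
2. *the $L'$-type of $(a_{v_1},\dots,a_{v_n})$ depends only on the quantifier-free type of $(v_1,\dots,v_n)$ in $\Gamma$.*

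A *tree* is a nonempty set of finite sequences closed under initial segments. Homomorphisms of trees preserve lengths and initial segments. Every countable tree is isomorphic to a subtree of $\omega^{<\omega}$.

### 2.1. The diagonalization

Put $\mathfrak c=2^{\aleph_0}$. For $Z\subseteq\omega$, let $[Z]$ be its class in $\mathcal P(\omega)/\mathrm{fin}$. By the Fichtenholz–Kantorovich theorem there is an independent family
$$(X_{\xi,\sigma}:\xi<\mathfrak c,\ \sigma\in\omega^{<\omega})$$
of subsets of $\omega$. That is, the classes $[X_{\xi,\sigma}]$ freely generate a Boolean subalgebra $\mathcal B$ of $\mathcal P(\omega)/\mathrm{fin}$. For $z\in\mathcal B$, let $\operatorname{supp}(z)$ be the least finite set of indices $(\xi,\sigma)$ whose generators suffice to express $z$. For $z\notin\mathcal B$, put $\operatorname{supp}(z)=\emptyset$.

A *scheme* consists of a tree $S\subseteq\omega^{<\omega}$ and continuous functions $F_n:\mathcal P(\omega)^S\to\mathcal P(\omega)$ for $n<\omega$. Here $\mathcal P(\omega)$ has the Cantor topology. There are $\mathfrak c$ schemes. Enumerate them as $(S^\xi,(F^\xi_n)_n)$ for $\xi<\mathfrak c$, and define
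$$z_n^\xi=\big[F^\xi_n\big((X_{\xi,\sigma})_{\sigma\in S^\xi}\big)\big],\qquad E^\xi_n=\{\sigma:(\xi,\sigma)\in\operatorname{supp}(z^\xi_n)\},$$
$$U^\xi=\{\sigma\in\omega^{<\omega}:\ \sigma|n\notin E^\xi_n\setminus S^\xi\text{ for all }n\le|\sigma|\}.$$
Then $U^\xi$ is a tree containing $S^\xi$. It has no terminal nodes, because each $E_n^\xi$ is finite. By construction,
$$\text{if }\sigma\in U^\xi,\ |\sigma|=n\text{ and }(\xi,\sigma)\in\operatorname{supp}(z_n^\xi),\text{ then }\sigma\in S^\xi.\tag{1}$$

Let $\mathcal B_n$ be the subalgebra generated by the $[X_{\xi,\sigma}]$ with $\xi<\mathfrak c$, $\sigma\in U^\xi$ and $|\sigma|=n$. Let $\pi_n:\mathcal B_{n+1}\to\mathcal B_n$ be the homomorphism sending $[X_{\xi,\sigma}]$ to $[X_{\xi,\sigma|n}]$. For $z\in\mathcal B_{n+1}$ we have
$$\operatorname{supp}(\pi_nz)\subseteq\{(\xi,\sigma|n):(\xi,\sigma)\in\operatorname{supp}(z)\}.\tag{2}$$

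### 2.2. The formulas

For a sequence $\mathbf u=(u_k)_{k<\omega}$ of $x$-tuples and a $y$-tuple $b$, put
$$\operatorname{tr}(\mathbf u,b)=[\{k:\varphi(u_k,b)\}].$$
For fixed $z$, the condition $\operatorname{tr}(\mathbf u,y)=z$ is a countable disjunction of countable conjunctions. Hence the following are $L_{\infty,\aleph_1}$-formulas:
$$\mathrm{Next}_n(\mathbf u,\mathbf v):=\ \forall y\bigvee_{z\in\mathcal B_{n+1}}\big(\operatorname{tr}(\mathbf v,y)=z\ \wedge\ \operatorname{tr}(\mathbf u,y)=\pi_nz\big),$$
$$\Theta^n_\beta(\mathbf u):=\ \bigwedge_{\alpha<\beta}\exists\mathbf v\,\big(\mathrm{Next}_n(\mathbf u,\mathbf v)\wedge\Theta^{n+1}_\alpha(\mathbf v)\big).$$

### 2.3. The models

Fix an infinite ordinal $\delta$. Let $V$ be the tree of strictly decreasing finite sequences from $\delta$. It is well-founded and its root has rank $\delta$.

Consider a countable subtree $V_0\subseteq V$, an ordinal $\xi<\mathfrak c$ and an isomorphism $g:V_0\to S^\xi$. Since $U^\xi$ has no terminal nodes, $g$ extends, level by level, to a homomorphism $h:V\to U^\xi$. Choose one such $h$ for each triple $(V_0,\xi,g)$. Let $\Lambda$ be the set of resulting pairs $(\xi,h)$. Then $|\Lambda|\le|\delta|^{\aleph_0}$.

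Let $Q=\omega\times V$ and $P=\omega_1\times\Lambda$. Order each lexicographically, comparing first coordinates first and using arbitrary linear orders on $V$ and $\Lambda$. Let $\Gamma$ be the ordered sum $Q+P$. Its only edges are between $Q$ and $P$, and are given by
$$R\big((k,\nu),(i,\xi,h)\big)\iff k\in X_{\xi,h(\nu)}.$$
Let $M_\delta\in\mathbf K$ be the $L$-reduct of the model given by Fact 2. For $\nu\in V$, put $\mathbf a_\nu=(a_{(k,\nu)})_{k<\omega}$.

**Claim 1.** *If $\nu\in V$ has length $n$ and $\nu'\in V$ is an immediate successor of $\nu$, then $M_\delta\models\mathrm{Next}_n(\mathbf a_\nu,\mathbf a_{\nu'})$.*

*Proof.* Let $b$ be a $y$-tuple. It is generated by the tuples attached to finitely many vertices $q_1,\dots,q_s\in Q$ and $p_1,\dots,p_r\in P$. Write $p_j=(i_j,\xi_j,h_j)$, and choose $m$ above the first coordinates of all the $q_j$.

Any vertex $q=(k,\eta)$ with $k\ge m$ lies above the $q_j$, lies below the $p_j$, and is adjacent to no $q_j$. By Fact 2, there is one Boolean function $f$ that computes the truth value of $\varphi(a_q,b)$ from $R(q,p_1),\dots,R(q,p_r)$ for all such $q$. Therefore, for every $\eta\in V$,
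$$\operatorname{tr}(\mathbf a_\eta,b)=f\big([X_{\xi_1,h_1(\eta)}],\dots,[X_{\xi_r,h_r(\eta)}]\big).$$
For $\eta=\nu'$ this element lies in $\mathcal B_{n+1}$. Since $h_j(\nu')|n=h_j(\nu)$, the map $\pi_n$ sends it to $\operatorname{tr}(\mathbf a_\nu,b)$. ∎

**Claim 2.** *There is no sequence $(\mathbf u^n)_{n<\omega}$ in $M_\delta$ with $\mathbf u^0=\mathbf a_\emptyset$ and $\mathrm{Next}_n(\mathbf u^n,\mathbf u^{n+1})$ for all $n$.*

*Proof.* Suppose there is one. Each $u^n_k$ is generated from a finite set of vertices. Choose a countable subtree $V_0\subseteq V$ and an ordinal $i<\omega_1$ such that all these vertices lie in $(\omega\times V_0)\cup(i\times\Lambda)$. Fix an isomorphism $g$ from $V_0$ onto a tree $S\subseteq\omega^{<\omega}$.

A vertex $p=(i,\xi,h)$ lies above all these vertices, and is adjacent to none of those in $P$. So, as $(\xi,h)$ varies, the truth value of $\varphi(u^n_k,a_p)$ is a fixed Boolean function of finitely many statements "$l\in X_{\xi,h(\nu)}$" with $l<\omega$ and $\nu\in V_0$. (Define the function arbitrarily on patterns that do not occur.) These Boolean functions define continuous maps $F_n:\mathcal P(\omega)^S\to\mathcal P(\omega)$ such that, for **every** $(\xi,h)\in\Lambda$,
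$$\{k:\varphi(u^n_k,a_{(i,\xi,h)})\}=F_n\big((X_{\xi,h(g^{-1}\sigma)})_{\sigma\in S}\big).\tag{3}$$

Now take $\xi$ with $(S^\xi,(F^\xi_n)_n)=(S,(F_n)_n)$. Take $(\xi,h)\in\Lambda$ with $h\supseteq g$, and let $p=(i,\xi,h)$. By (3), $\operatorname{tr}(\mathbf u^n,a_p)=z^\xi_n$ for all $n$. Hence
$$z_0^\xi=[X_{\xi,\emptyset}],\qquad z^\xi_{n+1}\in\mathcal B_{n+1},\qquad \pi_nz^\xi_{n+1}=z^\xi_n.$$
By (2), we can choose recursively $\emptyset=\sigma_0\subset\sigma_1\subset\cdots$ in $U^\xi$ with $|\sigma_n|=n$ and $(\xi,\sigma_n)\in\operatorname{supp}(z^\xi_n)$. By (1), every $\sigma_n$ lies in $S$. This is impossible, because $S\cong V_0$ is well-founded. ∎

Join $(n,\mathbf u)$ to $(n+1,\mathbf v)$ when $\mathrm{Next}_n(\mathbf u,\mathbf v)$ holds. By Claim 2, the part of this directed graph reachable from $(0,\mathbf a_\emptyset)$ is well-founded. On that part, $\Theta^n_\beta(\mathbf u)$ says that $(n,\mathbf u)$ has rank at least $\beta$. By Claim 1, the rank $\rho_\delta$ of $(0,\mathbf a_\emptyset)$ is at least $\delta$. Lemma 1, applied to the formulas $\Theta^0_\beta$, gives $KC_{\aleph_1}(\mathbf K)=\infty$.

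Finally, let $\mu=\mu^{\aleph_0}\ge|T'|$ and $\mu\le\delta<\mu^+$. The tuples $a_q$ for $q\in Q$ are distinct: otherwise Fact 2(2) would make them all equal, contradicting Fact 2(1). So $|M_\delta|=\mu$, and $M_\delta$ has only $\mu$ countable sequences. It follows that $\delta\le\rho_\delta<\mu^+$, and that $M_\delta$ satisfies at most $\mu$ of the sentences $\Sigma_\beta$ from the proof of Lemma 1. It does satisfy $\Sigma_{\rho_\delta+1}$. Thus these models fall into $\mu^+$ equivalence classes. This proves Theorem A. ∎

## 3. Preliminaries on NIP theories

From now on $T$ is complete and NIP, and $\kappa>|T|$ is regular. *Small* means of cardinality less than $\kappa$. We work in a sufficiently saturated and homogeneous monster model.

The terms of a sequence are finite tuples of a fixed length. The *EM-type over $A$* of an $A$-indiscernible sequence is the set of formulas over $A$ satisfied by its increasing tuples. To *group* a sequence is to replace it by its sequence of consecutive disjoint $n$-tuples.

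We use two standard consequences of Ramsey's theorem and compactness.

* **(R1)** A family of infinite sequences can be replaced by a family that is mutually indiscernible over a given set $A$, with prescribed infinite order types. Every formula over $A$ that held for all increasing tuples of a given shape still holds.
* **(R2)** If a family of infinite sequences is mutually indiscernible over $A$, and $c$ is a possibly infinite tuple, then the family is mutually indiscernible over $Ac'$ for some $c'\equiv_Ac$.

We also use two published theorems.

**Fact 3** (shrinking of indiscernibles; [BB], [Sh715, §3], [Si15, Chapter 3]). *Let $I$ be an indiscernible sequence and $\chi(y_1,\dots,y_r)$ a formula with parameters. Then $I$ has a partition into finitely many convex sets such that the truth value of $\chi$ on an increasing tuple depends only on which of these sets contain its entries.*

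**Fact 4** (finite-co-finite theorem; [Si13, Theorem 3.30]). *Let $I_1+I_2+I_3$ be indiscernible, with $I_1$ and $I_3$ infinite. Suppose $I_1+I_3$ is $A$-indiscernible. Then every formula $\chi(y)$ over $A$ holds on a finite or a cofinite subset of $I_2$.*

Say that $K=K^-+K^+$ **surrounds** a sequence $Y$ if $K^-$ and $K^+$ are countably infinite and $K^-+Y+K^+$ is indiscernible.

**Lemma 5.** *Suppose $K$ is $A$-indiscernible and surrounds $Y_1+\dots+Y_r$, where each $Y_k$ is infinite. If a formula over $A$ holds on $Y_1\times\dots\times Y_r$, then it holds on the increasing $r$-tuples from $K$.*

*Proof.* By (R1), we may assume that the $r+2$ blocks have order type $\mathbb Q$ and are mutually indiscernible over $A$. We show that their sum is then $A$-indiscernible, by absorbing $Y_1,\dots,Y_r$ into the left block one at a time.

So suppose $J^-+Y+J^+$ is indiscernible, with blocks of type $\mathbb Q$. Suppose also that $J=J^-+J^+$ is $A$-indiscernible and $Y$ is $AJ$-indiscernible. Let $\bar c\,\bar y\,\bar c'$ be an increasing tuple whose parts lie in $J^-,Y,J^+$ respectively, with $n=|\bar y|>0$.

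Choose $\omega$-sequences $I_1<I'$ in $J^-$ to the right of $\bar c$, an $\omega$-sequence $Y'$ in $Y$, and an $\omega$-sequence $I_3$ in $J^+$ to the left of $\bar c'$. Group all four into $n$-tuples. Over $A\bar c\bar c'$, all terms of $I'$ have one type, and all terms of $Y'$ have the type of $\bar y$. By Fact 4 with $I_2=I'+Y'$, these two types agree. Hence $\bar c\,\bar y\,\bar c'$ has the same type over $A$ as an increasing tuple from $J$. ∎

A **$\psi$-ladder** is a sequence of pairs $(x_i,y_i)$ such that $\psi(x_i,y_j)$ holds for $i<j$ and fails for $i>j$.

**Lemma 6.** *Suppose $K$ surrounds $Y$ and is indiscernible over a set $A$. Let $\psi$ be a formula with arbitrary parameters. Then there is no $\psi$-ladder $(x_i,\bar y_i)_{i<\omega}$ in which the $x_i$ are tuples from $A$ and the $\bar y_i$ are increasing tuples from $Y$ with $\bar y_0<\bar y_1<\cdots$ or $\bar y_0>\bar y_1>\cdots$.*

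*Proof.* Suppose there is one, and display the parameters as $\psi(x,y,m)$. After passing to subsequences and grouping, we may assume each $\bar y_i$ is a single term $y_i$. Use (R1) over $Km$ to stretch the ladder to the index set $\mathbb Q$. Reversing $\mathbb Q$ and negating $\psi$ if necessary, we may assume that $K$ surrounds $(y_i)_{i\in\mathbb Q}$. It is still indiscernible over the $x_i$.

Fix $r$ and an increasing tuple $(c_1,\dots,c_r)$ from $K$. Given $w\subseteq\{1,\dots,r\}$, put $Y_k=(y_j:k<j<k+\frac12)$ for $k\in w$, and $Y_k=(y_j:k-\frac12<j<k)$ for $k\notin w$. The formula
$$\exists z\Big(\bigwedge_{k\in w}\psi(x_k,v_k,z)\wedge\bigwedge_{k\notin w}\neg\psi(x_k,v_k,z)\Big)$$
in the variables $v_1,\dots,v_r$ has only $x_1,\dots,x_r$ as parameters. It holds on $Y_1\times\dots\times Y_r$, as witnessed by $m$. By Lemma 5 it holds of $(c_1,\dots,c_r)$. So $\psi$ shatters the $r$ pairs $(x_k,c_k)$. Since $r$ is arbitrary, this contradicts NIP. ∎

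The next lemma is due to Shelah (see [Sh90, III §7]). We include its short proof.

**Lemma 7.** *Let $B\subseteq A$ with $B$ small, and let $p(x)$ be a type over $B$ in finitely many variables. Then $p$ extends to a complete type over $A$ that does not split over some small subset of $A$.*

*Proof.* Suppose not. Build a continuous chain $(B_i)_{i<|T|^+}$ of small subsets of $A$, starting with $B_0=B$, as follows. By compactness there are a finite set $\Delta_i$ of formulas and a finite $C_i\subseteq A$ with this property: every realization of $p$ distinguishes, by a formula of $\Delta_i$, two tuples from $C_i$ that have the same type over $B_i$. Put $B_{i+1}=B_i\cup C_i$.

Choose $i_0<i_1<\cdots$ on which $\Delta_i=\Delta$ and $|C_i|=k$ are constant, and put $C^n=\bigcup_{l<n}C_{i_l}$. Let $q$ be a complete $\Delta$-type over $C^n$ consistent with $p$. A realization of $p\cup q$ satisfies $\chi(x,c)\wedge\neg\chi(x,c')$ for some $\chi\in\Delta$ and some $c\equiv_{B_{i_n}}c'$ from $C_{i_n}$. Since $p\cup q$ is over $B_{i_n}$, it is consistent with each of $\chi(x,c)$ and $\neg\chi(x,c)$.

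So there are at least $2^n$ complete $\Delta$-types over $C^n$, while $|C^n|\le kn$. This contradicts the polynomial bound given by the Sauer–Shelah lemma. ∎

## 4. Proof of Theorem B

Assume now that $T$ is also unstable. We build a model in which a well-ordered family of cuts in an indiscernible sequence is left unfilled. The model may contain many other unfilled cuts. We attach a set of ordinals to each of them, and show that passing to a suitably nested cut produces a smaller ordinal.

### 4.1. Gaps and the model

A **track** is an indiscernible sequence of order type $\kappa$. A statement holds for *late* tuples if it holds for all increasing tuples from some tail. By Fact 3, every formula with parameters has a constant truth value on late tuples.

A **pregap** is an indiscernible sequence $G=G^-+G^+$, where $G^-$ has order type $\kappa$ and $G^+$ has the reverse order type $\kappa^*$. A *neighbourhood* of $G$ is a nonempty final segment of $G^-$ followed by a nonempty initial segment of $G^+$. Neighbourhoods are again pregaps, and they are closed under intersections of fewer than $\kappa$. Every neighbourhood contains a sequence that surrounds a smaller neighbourhood.

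A set $A$ **respects** $G$ if every formula over $A$ is constant on the increasing tuples from some neighbourhood. Equivalently, for every small $A_0\subseteq A$, some neighbourhood is $A_0$-indiscernible.

Fix a limit ordinal $\delta$. By instability, there is an indiscernible sequence
$$I=\sum_{\gamma\le\delta}I_\gamma,\qquad\text{each }I_\gamma\text{ of order type }\kappa^*,$$
whose order is defined by a formula $\theta(x,y)$. Let $W=\{\gamma<\delta:\operatorname{cf}\gamma=\kappa\}$. For $\gamma\in W$, define a pregap $D_\gamma$ as follows: $D^-_\gamma$ is a cofinal subsequence of $\sum_{\epsilon<\gamma}I_\epsilon$ of type $\kappa$, and $D_\gamma^+=I_\gamma$.

Call a set **good** if it contains $I$ and respects every $D_\gamma$. The set $I$ is good, because any finitely many of its terms lie outside the convex hull of some neighbourhood of $D_\gamma$. The union of a chain of good sets is good.

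**Lemma 8.** *There is a good $\kappa$-saturated model $M$ such that every pregap contained in $M$ and respected by $M$ is respected by every good set containing $M$.*

*Proof.* Suppose $A$ is good and $\operatorname{tp}(b/A)$ does not split over a small $B\subseteq A$. For finite $a\subseteq A$, a neighbourhood of $D_\gamma$ that is indiscernible over $Ba$ is indiscernible over $ab$. So $Ab$ is good. By Lemma 7, every 1-type over a small subset of a good set is therefore realized in a good extension.

Build a continuous chain $(A_i)_{i<\kappa^+}$ of good sets with $A_0=I$. To obtain $A_{i+1}$, carry out the following tasks one at a time.

* Realize each 1-type over each small subset of $A_i$, keeping the set good.
* For each pregap $G\subseteq A_i$, if the current set has a good extension that does not respect $G$, add finitely many elements of that extension witnessing the failure.

The union $M$ is a $\kappa$-saturated model. Every pregap in $M$ lies in some $A_i$. If a good extension of $M$ fails to respect it, then so does $A_{i+1}$, and hence so does $M$. ∎

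Fix such an $M$. A **gap** is a pregap contained in $M$ and respected by $M$. Every neighbourhood of every $D_\gamma$ is a gap.

### 4.2. The spectrum of a track

For a track $X\subseteq M$, let $X^\infty$ be an $M$-indiscernible $\omega$-sequence whose EM-type over $M$ consists of the formulas true of late tuples from $X$. Define
$$\operatorname{Sp}(X)=\{\gamma\in W:\ MX^\infty\text{ does not respect }D_\gamma\}.$$
This does not depend on the choice of $X^\infty$. For a gap $G$, put $G^\infty=(G^-)^\infty$ and $\operatorname{Sp}(G)=\operatorname{Sp}(G^-)$.

If $d$ is a term of $D_\gamma^\infty$, then $\theta(x,d)$ is true on $D_\gamma^-$ and false on $D_\gamma^+$. Hence
$$\gamma\in\operatorname{Sp}(D_\gamma).\tag{4}$$

We will use the following consequence of the definitions and the regularity of $\kappa$.

> **(∗)** For small $A\subseteq M$, some tail of $X$ is $A$-indiscernible with the same EM-type over $A$ as $X^\infty$. Consequently, a countable sequence in $M$ that is indiscernible over $X^\infty$ is indiscernible over a tail of $X$. For a gap $G$, both statements hold with $G^\infty$ and a neighbourhood of $G$.

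Lemma 5, applied to consecutive infinite blocks in a tail of $G^-$, gives another.

> **(∗∗)** If $A\subseteq M$ and an $A$-indiscernible sequence $K$ surrounds a neighbourhood of a gap $G$, then $K$ and $G^\infty$ have the same EM-type over $A$.

**Lemma 9.** *Let $X\subseteq M$ be a track and $\gamma\in\operatorname{Sp}(X)$. There is a formula $\psi$ over $M$ with the following property. For every neighbourhood $N$ of $D_\gamma$ and every tail $X'$ of $X$, there is a $\psi$-ladder $(d_i,\bar x_i)_{i<\omega}$ in which $(d_i)$ is a strictly monotone sequence in $N$, and $\bar x_0<\bar x_1<\cdots$ are increasing tuples from $X'$.*

*Proof.* Write $D=D_\gamma$. Some formula over $MX^\infty$ is nonconstant on every neighbourhood of $D$. By Fact 3, on a small enough neighbourhood its value depends only on the number of entries in $D^-$. So its value changes when a certain single entry crosses the cut. Fix the other entries, which lie in $M$. After negating if necessary, we get a formula $\chi(y,\bar x)$ over $M$ and an increasing tuple $\bar e$ from $X^\infty$ such that, near the cut, $\chi(y,\bar e)$ is true on $D^-$ and false on $D^+$.

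Let $d^\infty$ be a term of $D^\infty$. Since $M$ respects $D$, for each tuple $\bar x$ from $X$ the formula $\chi(y,\bar x)$ has the constant value $\chi(d^\infty,\bar x)$ near the cut. This value is the same for all late $\bar x$. If it is false, let $\psi=\chi$ and $E=D^-$. Otherwise let $\psi=\neg\chi$ and $E=D^+$. In both cases:

* for each $d\in E$ near the cut, $\psi(d,\bar x)$ holds for all sufficiently late $\bar x$;
* for each late $\bar x$, $\psi(d,\bar x)$ fails for all $d\in E$ sufficiently near the cut.

Now choose $d_0,\bar x_0,d_1,\bar x_1,\dots$ in turn. ∎

**Lemma 10.** *Let $X\subseteq M$ be a track.*

1. *If some $K$ surrounding a neighbourhood of $D_\gamma$ is indiscernible over a tail of $X$, then $\gamma\notin\operatorname{Sp}(X)$.*
2. *$\operatorname{Sp}(X)$ is small.*

*Proof.* (1) Otherwise Lemma 9 gives a $\psi$-ladder $(d_i,\bar x_i)$ in that neighbourhood and that tail. Then $(\bar x_i,d_i)$ is a ladder for $\neg\psi$ with its variables exchanged. This contradicts Lemma 6.

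(2) Apply Fact 3 to $I$ and all formulas over $X^\infty$. This gives a small set $Z$ of cuts of $I$. Suppose $\gamma\in W$ and the cut immediately before $I_\gamma$ is not in $Z$. Then some neighbourhood $N$ of $D_\gamma$ is divided by no cut in $Z$, so $N$ is indiscernible over $X^\infty$. Choose $K\subseteq N$ surrounding a smaller neighbourhood. By (∗), $K$ is indiscernible over a tail of $X$. By part (1), $\gamma\notin\operatorname{Sp}(X)$. ∎

### 4.3. Finding a small ordinal in the spectrum

**Lemma 11.** *Let $H$ be a gap and let $B\subseteq M$ be small. Let $(x_i,y_i)_{i<\kappa}$ be a $B$-indiscernible sequence in the monster model with $(y_i)_{i<\omega}\equiv_BH^\infty$. Then there are $x'_i\in M$ and a cofinal increasing subsequence $(h_i)_{i<\kappa}$ of $H^-$ such that $(x'_i,h_i)_{i<\kappa}\equiv_B(x_i,y_i)_{i<\kappa}$.*

*Proof.* Let $A_i$ list $B$ followed by $(x_j,y_j)_{j<i}$, and let $A'_i$ list $B$ followed by $(x'_j,h_j)_{j<i}$. We construct the sequence recursively so that
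$$A'_i\,H^\infty\equiv A_i\,(y_{i+k})_{k<\omega}.\tag{5}$$
This holds for $i=0$. It persists at limit stages, because $(y_j)_{j\ge l}$ is $A_l$-indiscernible for every $l$.

Assume (5). Take an $A'_i$-indiscernible neighbourhood $N$ of $H$ to the right of the earlier $h_j$. Pick $h_i\in N^-$. Then pick $K\subseteq N$ to the right of $h_i$, surrounding a smaller neighbourhood. Consider the following conditions on $x$, one for each $n$ and each increasing $n$-tuple $\bar k$ from $K$:
$$A'_i\,x\,h_i\,\bar k\ \equiv\ A_i\,x_i\,y_i\,y_{i+1}\dots y_{i+n}.$$
Each is satisfiable by (5). Any finitely many follow from a single one, because $(y_j)_{j>i}$ is $A_{i+1}$-indiscernible. By $\kappa$-saturation, some $x'_i\in M$ satisfies them all. Then $K$ is $A'_{i+1}$-indiscernible, and (∗∗) gives (5) for $i+1$.

An increasing $\kappa$-sequence in $H^-$ is automatically cofinal. ∎

For $\gamma\in W$, fix a sequence $K_{>\gamma}$ consisting of a countably infinite part of $I_{\gamma+1}$ followed by a countably infinite part of $I_\delta$. It is indiscernible over $D_\gamma$. It surrounds a neighbourhood of $D_\epsilon$ for every $\epsilon\in W$ with $\epsilon>\gamma$.

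**Proposition 12.** *Let $H$ be a gap and $\gamma\in W$. Let $B\subseteq M$ be a small set containing $K_{>\gamma}$, and let $\psi$ be a formula over $B$. Suppose there is a $\psi$-ladder $(x_i,y_i)_{i<\omega}$ such that $(y_i)_{i<\omega}\equiv_BH^\infty$ and $K_{>\gamma}$ is indiscernible over $\{x_i:i<\omega\}$. Then $\operatorname{Sp}(H)$ contains an ordinal $\le\gamma$.*

*Proof.* Suppose not. We will find a good extension of $M$ that does not respect $H$, contradicting Lemma 8. After applying an automorphism over $B$, we may assume that $(y_i)_{i<\omega}=H^\infty$.

**Step 1.** *For every small $F\subseteq W\cap(\gamma+1)$, there is a track $X=(x'_i)_{i<\kappa}$ in $M$ such that $\operatorname{Sp}(X)\subseteq(\gamma+1)\setminus F$, and $(x'_i,h_i)_{i<\kappa}$ is a $\psi$-ladder for some cofinal subsequence $(h_i)$ of $H^-$.*

Apply Fact 3 to $I$ and all formulas over $BH^\infty$, obtaining a small set $Z$ of cuts. For each $\epsilon\in F$, choose a neighbourhood $N_\epsilon$ of $D_\epsilon$ such that:

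* $N_\epsilon$ lies to the right of all blocks $I_{\epsilon'}$ with $\epsilon'\in F\cap\epsilon$;
* no cut in $Z$ divides $N_\epsilon^-$ or $N_\epsilon^+$.

We claim that the $N_\epsilon$ are mutually indiscernible over $BH^\infty$. Take an increasing tuple from their union, and move one entry within its $N_\epsilon$, keeping the tuple increasing. A move inside $N^-_\epsilon$ or inside $N^+_\epsilon$ preserves the type over $BH^\infty$, by the choice of $Z$. A move across the cut also preserves it. Indeed, we may first bring both positions as close to the cut as we like. We then use that $MH^\infty$ respects $D_\epsilon$, treating the other entries as parameters from $M$.

Two increasing tuples with the same number of entries in each $N_\epsilon$ are connected by such moves, through their coordinatewise maximum. This proves the claim.

Choose $K_\epsilon\subseteq N_\epsilon$ surrounding a smaller neighbourhood. By (R2), we may replace $(x_i)_{i<\omega}$ by a conjugate over $BH^\infty$ so that every $K_\epsilon$ is indiscernible over $\{x_i:i<\omega\}$. The hypotheses of the proposition are preserved.

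Put $B'=B\cup\bigcup_{\epsilon\in F}K_\epsilon$, a small subset of $M$. Use (R1) to extract from the ladder a $B'$-indiscernible sequence of length $\kappa$. Its second coordinates have the EM-type of $H^\infty$ over $B'$. Lemma 11, applied over $B'$, now gives a $\psi$-ladder $(x'_i,h_i)_{i<\kappa}$ in $M$ with $(h_i)$ cofinal in $H^-$. The sequence $K_{>\gamma}$ and all the $K_\epsilon$ are indiscernible over $X=(x_i')_{i<\kappa}$. By Lemma 10(1), $\operatorname{Sp}(X)\subseteq(\gamma+1)\setminus F$.

**Step 2.** *Construction of a good extension.*

Using Step 1 and Lemma 10(2) repeatedly, choose such tracks $X_n$, for $n<\omega$, with pairwise disjoint spectra. Let $p_n$ be the type over $M$ of a term of $X_n^\infty$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and let $c$ realize $\lim_{\mathcal U}p_n$.

Fix $\epsilon\in W$ and a formula $\chi(x,\bar y)$ over $M$. For all but at most one $n$, we have $\epsilon\notin\operatorname{Sp}(X_n)$. For each such $n$, there is a neighbourhood of $D_\epsilon$ such that
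$$\big(\chi(x,\bar d)\leftrightarrow\chi(x,\bar d')\big)\in p_n$$
for all increasing $\bar d,\bar d'$ from it. These countably many neighbourhoods intersect in a neighbourhood, on which $\chi(c,\bar y)$ is constant. Thus $Mc$ is good.

**Step 3.** *$Mc$ does not respect $H$.*

The ladders from Step 1, together with Fact 3, give the following for every $n$:

* (a) $\neg\psi(x,h)\in p_n$ for all late $h\in H^-$;
* (b) for each term $x'$ of $X_n$, $\psi(x',h)$ holds for all sufficiently late $h\in H^-$.

Suppose $Mc$ respects $H$, and take a $Bc$-indiscernible neighbourhood $N$. Since $\kappa$ is regular and uncountable, (a) shows that $\psi(c,h)$ fails for late $h\in H^-$. So it fails throughout $N$. Choose $K\subseteq N$ surrounding a smaller neighbourhood.

By (∗), some term $c_n$ of $X_n$ realizes $p_n|BK$. Let $c'$ realize $\lim_{\mathcal U}\operatorname{tp}(c_n/M)$. Then $c'\equiv_{BK}c$. So $K$ is $Bc'$-indiscernible, and $\psi(c',y)$ fails on $K$.

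On the other hand, by (b), there is a tail $Y$ of $H^-$ to the right of $K^-$ on which all the formulas $\psi(c_n,y)$ hold. Then $\psi(c',y)$ holds on $Y$, and $K$ surrounds $Y$. This contradicts Lemma 5. ∎

### 4.4. Descent

**Proposition 13.** *Let $G$ be a gap and $\gamma\in\operatorname{Sp}(G)$. Then $G^-$ has a tail $G'$ such that, for every gap $H$ surrounded by a subsequence of $G'$, the set $\operatorname{Sp}(H)$ contains an ordinal $<\gamma$.*

*Proof.* Let $\psi$ be given by Lemma 9 for $G^-$ and $\gamma$. Let $B$ consist of $K_{>\gamma}$ and the parameters of $\psi$. By Fact 3, some tail $G'$ of $G^-$ is indiscernible over $BD_\gamma^\infty$. Suppose $J\subseteq G'$ surrounds the gap $H$.

First we show that $\gamma\notin\operatorname{Sp}(H)$. The sequence $J$ is indiscernible over $D_\gamma^\infty$. By (∗), it is indiscernible over a neighbourhood $N$ of $D_\gamma$. If $\gamma$ were in $\operatorname{Sp}(H)$, Lemma 9 would give a ladder $(d_i,\bar h_i)$ with $d_i\in N$ and $\bar h_0<\bar h_1<\cdots$ in $H^-$. This contradicts Lemma 6.

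Next, take a $\psi$-ladder $(d_i,\bar g_i)_{i<\omega}$ with $d_i\in D_\gamma$ and with increasing $n$-tuples $\bar g_0<\bar g_1<\cdots$ from $G'$. Let $H_1$ be the gap obtained by grouping each half of $H$ into $n$-tuples. We may take $H_1^\infty$ to be the grouping of $H^\infty$, so $\operatorname{Sp}(H_1)=\operatorname{Sp}(H)$.

By (∗∗), $H^\infty$ has the same EM-type over $B$ as $J$, and hence as $G'$. Therefore $(\bar g_i)_{i<\omega}\equiv_BH_1^\infty$. Also $K_{>\gamma}$ is indiscernible over the $d_i$. By Proposition 12, $\operatorname{Sp}(H)$ contains an ordinal $\le\gamma$. We have seen that this ordinal is not $\gamma$. ∎

### 4.5. Conclusion

Define $\Theta_\beta(G)$, in $\kappa$ free variables, by recursion on $\beta$:

> $G$ is a gap, and for every $\alpha<\beta$ and every tail $G'$ of $G^-$, some subsequence of $G'$ surrounds an $H$ satisfying $\Theta_\alpha(H)$.

Being a gap is expressible in $L_{\infty,\kappa^+}$. It says that $G$ is indiscernible and that, for every formula and all values of its parameters, the formula is constant on some neighbourhood. The quantifiers over formulas, neighbourhoods, tails and subsequences are set-sized conjunctions and disjunctions. Thus $\Theta_\beta$ is an $L_{\infty,\kappa^+}$-formula that does not depend on $\delta$ or $M$. It implies $\Theta_\alpha$ for $\alpha<\beta$.

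**Upper bound.** *If $G$ is a gap and $\gamma\in\operatorname{Sp}(G)$, then $\Theta_{\gamma+1}(G)$ fails in $M$.*

We use induction on $\gamma$. If $\Theta_{\gamma+1}(G)$ held, Proposition 13 would give a gap $H$ satisfying $\Theta_\gamma$ and an ordinal $\epsilon<\gamma$ in $\operatorname{Sp}(H)$. Then $\Theta_{\epsilon+1}(H)$ would hold, contrary to the induction hypothesis.

Now define $C_\beta$ recursively as the class of ordinals $\gamma$ of cofinality $\kappa$ such that $C_\alpha\cap\gamma$ is cofinal in $\gamma$ for every $\alpha<\beta$. Each $C_\beta$ is unbounded, by induction on $\beta$: take the supremum of an increasing $\kappa$-sequence that has a member of every earlier $C_\alpha$ between consecutive terms.

**Lower bound.** *If $\gamma\in C_\beta\cap\delta$, then every neighbourhood $N$ of $D_\gamma$ satisfies $\Theta_\beta$ in $M$.*

We use induction on $\beta$. Let $\alpha<\beta$ and let $G'$ be a tail of $N^-$. Let $J^-$ consist of the first $\omega$ terms of $G'$. Choose $\epsilon\in C_\alpha\cap\gamma$ and a neighbourhood $H$ of $D_\epsilon$ to the right of $J^-$. Let $J^+$ consist of $\omega$ terms of $G'$ to the right of $I_\epsilon$. Then $J^-+J^+$ surrounds $H$, and $\Theta_\alpha(H)$ holds by induction.

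Given any $\beta$, choose $\gamma\in C_\beta$ and a limit ordinal $\delta>\gamma$, and build $M$ for this $\delta$. By the lower bound, $D_\gamma$ satisfies $\Theta_\beta$. By (4) and the upper bound, it does not satisfy $\Theta_{\gamma+1}$. Lemma 1, applied to the class of $\kappa$-saturated models of $T$, proves Theorem B. ∎

*Proof of Corollary C.* Pass to an unstable completion of $T$. If it has the independence property, apply Theorem A. Otherwise apply Theorem B with $\kappa=|T|^+$. ∎

**Remark.** We do not determine whether $|T|^{++}$ in Corollary C can always be lowered to $\aleph_1$. By Theorem A, this is a question about NIP theories only.

## References

[BB] J. Baldwin and M. Benedikt, *Stability theory, permutations of indiscernibles, and embedded finite models*, Trans. Amer. Math. Soc. 352 (2000), 4937–4969.

[LS01] M. C. Laskowski and S. Shelah, *The Karp complexity of unstable classes*, Arch. Math. Logic 40 (2001), 69–88; arXiv:math/0011167.

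[LS03] M. C. Laskowski and S. Shelah, *Karp complexity and classes with the independence property*, Ann. Pure Appl. Logic 120 (2003), 263–283; arXiv:math/0303345.

[Sh90] S. Shelah, *Classification Theory and the Number of Non-isomorphic Models*, 2nd ed., North-Holland, 1990.

[Sh715] S. Shelah, *Classification theory for theories with NIP – a modest beginning*, arXiv:math/0009056.

[Si13] P. Simon, *Distal and non-distal NIP theories*, Ann. Pure Appl. Logic 164 (2013), 294–318; arXiv:1103.2239.

[Si15] P. Simon, *A Guide to NIP Theories*, Lecture Notes in Logic 44, Cambridge University Press, 2015.

Numbered results are cited from the arXiv versions.
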